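\documentclass[reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide,mathpazo}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}\newcommand{\N}{\mathbb{N}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\Y}{\mathbb{Y}}
\newcommand{\MM}{\mathbb{M}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}\newcommand{\calD}{\mathcal{D}}\newcommand{\calG}{\mathcal{G}}
\newcommand{\qv}{\mathcal{Q}}
\newcommand{\bfH}{\mathbf{H}}\newcommand{\bfB}{\mathbf{B}}\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\sfE}{\mathsf{E}}\newcommand{\sfF}{\mathsf{F}}\newcommand{\sfU}{\mathsf{U}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\n}{\mathfrak{n}}\newcommand{\m}{\mathfrak{m}}
\newcommand{\gell}{\mathfrak{g}_{\mathsf{ell}}}\newcommand{\nell}{\mathfrak{n}_{\mathsf{ell}}}
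\newcommand{\hreg}{\mathfrak{h}_{\mathsf{reg}}}
\newcommand{\HA}{\mathbf{HA}}\newcommand{\HBM}{\mathsf{H}^A_\bullet}
\newcommand{\nilp}{\mathsf{nilp}\,\Pi}\newcommand{\Stab}{\mathsf{Stab}^\circ(X)}
\newcommand{\Hom}{\mathsf{Hom}}\newcommand{\Ext}{\mathsf{Ext}}\newcommand{\End}{\mathsf{End}}
\newcommand{\Tw}{\mathsf{Tw}}\newcommand{\Gr}{\mathsf{Gr}}\newcommand{\ad}{\mathsf{ad}\,}
\newcommand{\hgt}{\mathsf{ht}}\newcommand{\ii}{\mathrm{i}}\newcommand{\If}{I_{\mathsf{f}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Simple tilts, Cohomological Hall Algebras, and Yangians}
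\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sala, Schiffmann and Shimpi: on a Kleinian resolution, the heart of every stability condition in Bridgeland's component has a cohomological Hall algebra, this algebra is a completed half of the affine Yangian, and all halves occur. The hearts do not have to be classified first. Rotating the given stability condition approximates its heart by a chain of simple tilts, and the effect of a single tilt on homology is determined by the $\mathfrak{sl}_2$ relation on cotangent bundles of Grassmannians.
\end{abstract}

\maketitle

A \textit{cohomological Hall algebra} (COHA) is attached to an Abelian category, whereas the Yangian to which it is compared depends only on a root system. Different hearts in one triangulated category should therefore give different halves of one Yangian. Sala, Schiffmann and Shimpi \cite{SSS} proved that this is so in the McKay correspondence.

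Let $X$ be the minimal resolution of $\C^2/G$, for a non-trivial finite subgroup $G\subset\mathsf{SL}(2,\C)$, and let $A\subset \mathsf{GL}(2,\C)$ be a diagonal torus, possibly trivial, which commutes with $G$. Write $\calD=\mathsf{D}^{\mathsf b}_C(X)$ for the category of complexes supported on the exceptional fibre $C$, and $\Stab$ for Bridgeland's component of its stability manifold. The McKay quiver $\qv=(I,\Omega)$ has an affine Yangian $\Y$, which deforms the enveloping algebra of the elliptic Lie algebra $\gell$. Our aim is a new proof of the main theorem of \cite{SSS}.

\begin{theoremintro}[=\,\ref{thm:existence}, \ref{thm:limit}, \ref{thm:classical}]\label{thm:main}
Let $(Z,\calP)\in\Stab$, let $H$ be $\calP(0,1]$ or $\calP[0,1)$, and let $\bfH$ be the derived stack of objects of $H$.
\begin{enumerate}
\item Hall convolution makes the equivariant Borel--Moore homology $\HA^A_H=\HBM(\bfH)$ an $\N\times\Z I$-graded complete topological algebra.
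\item As a graded topological algebra, $\HA^A_H$ is the limit of an explicit system of subquotients of $\Y$, which is read off from $Z$.
\item For trivial $A$, it is a completion of $\sfU(\n)$. Here $\n\subset\gell$ is the positive half formed by the roots whose charges have phase in $(0,1]$, respectively $[0,1)$.
\item Every positive half of $\gell$ is obtained in this way.
\end{enumerate}
\end{theoremintro}

\subsection*{Earlier work}

Diaconescu, Porta, Sala, Schiffmann and Vasserot \cite{DPSSV} treated the heart of nilpotent preprojective modules, and deduced from it the case $H=\mathsf{Coh}_C(X)$. The idea of approximating a heart by braid translates of the module category, and the form of the limit in (2), are due to them. Their deduction has two main ingredients: a general theory of limiting COHAs, and a theorem which compares reflection functors with braid operators on $\Y$.

The proof in \cite{SSS}, which is the only proof of Theorem~\ref{thm:main} known to us, takes both ingredients as given. It classifies the hearts by computing all stability functions on categories of perverse sheaves. It then uses Shimpi's description of the heart fan to build, for each heart on the list, an auxiliary stability condition adapted to the powers of a line bundle.

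\subsection*{Rotations and simple tilts}

We work with the stability condition that we are given. For generic $t$ the heart $\calP(t,t+1]$ is a copy of the module category, and as $t$ decreases to $0$ it changes by simple tilts. On a finite type open substack of $\bfH$, the Hall correspondence of $H$ eventually \textit{equals} that of these copies (Lemma~\ref{lem:stable}). This proves (1) with no classification, heart fan, line bundles or limiting COHAs.

For (2) it remains to understand one tilt. The homology of the intersection of two adjacent hearts is a left module for one COHA and a right module for the other. An $\mathfrak{sl}_2$ argument shows that large enough parts of these actions commute, so that it suffices to compare generators. This reproves what we need of the comparison theorem of \cite{DPSSV} (Theorem~\ref{thm:wall}).

Apart from general facts on hearts, quiver representations and Borel--Moore homology, we quote four results. Three are also inputs of \cite{SSS}: Bridgeland's covering theorem, the description of the COHA of the quiver $\qv$ itself, and the Jakobsen--Kac list of positive systems. The fourth is Ginzburg's relation \eqref{eq:ginzburg}. Some of our devices are borrowed as well. For chains of simple tilts see \cite{Woolf,BKT}, and for the two actions attached to a torsion pair see \cite{DPS}. The algebra $N_i$ below imitates Lusztig's $\mathbf f[i]$ \cite[Chapter~38]{Lusztig}.

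\subsection*{Outline}

The background is collected in \S\ref{sec:background}, and a single tilt is studied in \S\ref{sec:wall}. We construct the COHA in \S\ref{sec:rotation} and compute it in \S\ref{sec:limit}. The short \S\ref{sec:orbifolds}, on which Theorem~\ref{thm:main} does not depend, recovers the description of the hearts by Kleinian orbifolds.

\subsection*{Notation}

Stacks are defined over $\C$ and homology has rational coefficients. A bold letter denotes the stack of objects of the corresponding category, and $\langle-\rangle$ denotes extension closure. We put $\mathsf H_A=\mathsf H^\bullet(BA)$.

\section{Affine quivers: hearts and Yangians}\label{sec:background}

Write $I=\If\sqcup\{0\}$. The root lattice $\Z I$ has simple roots $\alpha_i$, symmetric form $(-,-)$, roots $\Delta=\Delta^+\sqcup\Delta^-$, minimal imaginary root $\delta\in\Delta^+$ and Weyl group $W$. The linear form $\hgt$ takes the value $1$ on every $\alpha_i$.

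\subsection{Standard hearts}

The category $\calD$ is $2$-Calabi--Yau. By the McKay correspondence it has as a heart the category $\nilp$ of nilpotent modules over the preprojective algebra of $\qv$, with simple objects $S_i$. We identify $\mathsf K_0(\calD)$ with $\Z I$ by $[S_i]=-\alpha_i$, so that classes of objects will be weights of $\Y$. The spherical twist
\[
\Tw_i(M)=\mathsf{Cone}\big(\R\Hom(S_i,M)\otimes S_i\to M\big)
\]
acts on $\Z I$ as the reflection $s_i$. Let $\calG$ be the group generated by these twists and the shift. We call a heart \textit{standard} if it is $\Psi(\nilp)$ for some $\Psi\in\calG$.

\begin{theorem}[{\cite[Theorem~1.3 and \S3]{Bridgeland}}]\label{thm:bridgeland}
Let $\hreg$ be the set of homomorphisms $Z\colon\Z I\to\C$ which vanish on no root. The central charge is a covering map $\Stab\to\hreg$, and two points with $W$-conjugate charges lie in the same $\calG$-orbit. Each $Z$ with $\operatorname{Im}Z(S_i)>0$ for all $i$ is the charge of a point with heart $\nilp$, and these points form an open subset of $\Stab$.
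\end{theorem}

Given $(Z,\calP)\in\Stab$, put $\omega_t=\operatorname{Im}(e^{-\ii\pi t}Z)$. We say that $t\in\R$ is \textit{regular} if $\omega_t$ vanishes on no root. All but countably many $t$ are regular.

\begin{corollary}\label{cor:regular}
If $t$ is regular, then $\calP(t,t+1]$ is standard.
\end{corollary}

\begin{proof}
Rotate so that $t=0$, and shift so that $\omega_0(\delta)<0$. A $W$-conjugate of $\omega_0$ is then negative on all simple roots, and Theorem~\ref{thm:bridgeland} applies.
\end{proof}

We shall often use the following fact from tilting theory (see e.g.\ \cite{Woolf}). If two hearts satisfy $B\subset\langle H[1],H\rangle$, then $(B\cap H[1],B\cap H)$ is a torsion pair in $B$, and this pair determines $H$. In particular $B\subset H$ implies $B=H$.

\subsection{Hall products}

We use the formalism of \cite{PS,Khan,DPSSV1}. Let $\bfM$ be the derived stack of objects of $\calD$, that is, the completion of the stack of compactly supported complexes on $X$ along those supported on $C$. Borel--Moore homology depends only on the reduced stack. For an open substack of $\bfM$, it is defined in each class as the limit over finite type open substacks, with the limit topology.

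On the stack of triangles $M'\to M\to M''$, let $p$ record $M$ and let $q$ record $(M'',M')$. Then $q$ is the total space of $\R\Hom(M'',M')[1]$. Where $M'$ and $M''$ lie in a common heart, their $\Ext$ groups sit in degrees $0,1,2$. There $q$ is quasi-smooth and of finite type, so it has a pullback $q^!$. Hence, for a heart which is open in $\bfM$ and for which $p$ is proper, there is a product
\begin{equation}\label{eq:product}
a\,b=\zeta(d'',d')\;p_\ast q^!(a\boxtimes b)\ ,
\end{equation}
where $a$ has class $d''$ and $b$ has class $d'$. Thus \textit{the right-hand factor is the subobject}. The product is graded if $\mathsf H^A_{2k}$ in class $d$ is placed in degree $(-k-(d,d)/2,\,d)$.

The sign $\zeta$ is the usual one needed for the comparison with Yangians. It is any bimultiplicative map $\Z I\times \Z I\to\{\pm1\}$ with $\zeta(d,d)=(-1)^{(d,d)/2}$, for example the parity of the Euler form of $\qv$. The ratio of two choices has the form $c(d+d')/c(d)c(d')$, with $c(\pm\alpha_i)=1$, so the choice does not affect the algebra.

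For $\nilp$ the stack $\Lambda=\bigsqcup_d\Lambda_d$ is open in $\bfM$, each $\Lambda_d$ is of finite type, and $p$ is proper. The resulting associative algebra is denoted by $\HA$. The group $\calG$ acts $A$-equivariantly on objects and triangles, so the same statements hold for every standard heart $B$. We write $\HA_B$ for its algebra.

\subsection{The affine Yangian}

Let $\gell$ be the universal central extension of $\g_{\mathsf f}[s^{\pm1},u]$, where $\g_{\mathsf f}$ is the simple Lie algebra with vertex set $\If$. It has root spaces $\g_\beta$ for $\beta\in\Delta$. A \textit{positive half} is a subalgebra $\bigoplus_{\beta\in P}\g_\beta$, where $\Delta=P\sqcup -P$ and $(P+P)\cap\Delta\subset P$. The choice $P=\Delta^-$ gives $\nell$.

The Yangian $\Y$ is a graded $\mathsf H_A$-algebra with generators $x^\pm_{i,r}$ and $h_{i,r}$ of degrees $(r,\pm\alpha_i)$ and $(r,0)$; see \cite{DPSSV} for its presentation. Put $x_{i,r}=x^-_{i,r}$, $f_i=x_{i,0}$ and $e_i=x^+_{i,0}$, and let $\Y^-$ be the subalgebra generated by the $x_{i,r}$. The relations imply that $(e_i,h_{i,0},f_i)$ is an $\mathfrak{sl}_2$-triple with locally finite adjoint action, that $h_{i,0}$ acts on the weight $\beta$ by $(\alpha_i,\beta)$, and that $[e_i,x_{j,r}]=0$ for $j\ne i$. As in \cite{GNW} we obtain automorphisms
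\[
T_i=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)
\]
of $\Y$, which act on weights by $s_i$.

\begin{theorem}[{\cite{DPSSV}}]\label{thm:quiver}
Let $z_i$ be the first Chern class of the tautological line bundle on $\Lambda_{-\alpha_i}$. Then $x_{i,r}\mapsto z_i^r\cap[\Lambda_{-\alpha_i}]$ defines an isomorphism of graded algebras $\Y^-\simeq\HA$. Moreover $\Y\otimes_{\mathsf H_A}\Q=\sfU(\gell)$ and $\Y^-\otimes_{\mathsf H_A}\Q=\sfU(\nell)$, the $x^\pm_{i,r}$ becoming the affine Chevalley generators multiplied by $u^r$.
\end{theorem}

Consequently, for $B=\Psi(\nilp)$ and any signs $\eta_j$, there is an isomorphism
\[
\Phi\colon\Y^-\longrightarrow\HA_B\ ,\qquad x_{j,r}\longmapsto\eta_j\,\Psi_\ast\big(z_j^r\cap[\Lambda_{-\alpha_j}]\big)\ .
\]
We call it a \textit{chart} for $\Psi$.

In type $A_1^{(1)}$ only, we need two more relations. Write $I=\{i,j\}$, let $\varepsilon_1,\varepsilon_2\in\mathsf H_A$ be the parameters of $\Y$, and put
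\[
c_{a,r}=[x_{i,a+1},x_{j,r}]-[x_{i,a},x_{j,r+1}]-(\varepsilon_1+\varepsilon_2)(x_{i,a}x_{j,r}+x_{j,r}x_{i,a})\ ,\qquad c_r=c_{0,r}\ .
\]
The defining relations in this type (see \cite[Definition~5.1]{Kodera}) give
\begin{equation}\label{eq:A1}
[e_i,c_r]=0\quad\text{and}\quad c_{1,r}=c_{r+1}-\varepsilon_1\varepsilon_2[f_i,x_{j,r}]\ .
\end{equation}
Since $c_r$ has weight $-\delta$, it commutes with the whole triple $(e_i,h_{i,0},f_i)$.

\begin{definition}
Let $N_i\subset\Y^-$ be the subalgebra generated by the $(\ad f_i)^kx_{j,r}$ with $j\neq i$ and $k,r\geq0$, together with the $c_r$ in type $A_1^{(1)}$.
\end{definition}

\begin{lemma}\label{lem:N}
We have $T_i(N_i)=N_i$ and $\Y^-=N_i+\sum_r x_{i,r}\Y^-$. If $A$ is trivial, then $N_i=\sfU(\nell\cap T_i\nell)$.
\end{lemma}

\begin{proof}
The generators of $N_i$ span an $\mathfrak{sl}_2$-submodule, whence the first claim. Suppose that $A$ is trivial. Then $\mathfrak u=\nell\cap T_i\nell$ is the ideal of $\nell$ generated by the $x_{j,r}$ with $j\ne i$, and $\nell=\g_{-\alpha_i}\oplus\mathfrak u$. So $\mathfrak u$ is generated as a Lie algebra by the root spaces $\g_{-\alpha_j-k\alpha_i}$ with $j\neq i$. The generators of $N_i$ span these spaces, and so $N_i=\sfU(\mathfrak u)$. The decomposition of $\Y^-$ now follows from the PBW theorem, and for general $A$ from the graded Nakayama lemma.
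\end{proof}

\section{Crossing one wall}\label{sec:wall}

In this section we compare the charts of two adjacent standard hearts. The result is a form of the comparison of reflection functors with braid operators in \cite{DPSSV}, which we do not use.

\begin{theorem}\label{thm:wall}
Let $B=\Psi(\nilp)$ and $B'=\Psi\Tw_i(\nilp)$. Given a chart $\Phi$ for $\Psi$, there is a chart $\Phi'$ for $\Psi\Tw_i$ such that
\[
\Phi(T_iy)|_{\bfB\cap\bfB'}=\Phi'(y)|_{\bfB\cap\bfB'}\quad\text{for all }y\in N_i\ .
\]
Likewise, given $\Phi'$ there is such a $\Phi$.
\end{theorem}

\subsection{Harder--Narasimhan strata}

We first describe restriction to open substacks of $\Lambda$. Statements of this kind appear in \cite{Davison,HL,DPSSV}, and the argument is that of Atiyah and Bott \cite{AB}.

\begin{lemma}\label{lem:AB}
Let $\omega\colon\Z I\to\R$ be linear, and let $\Lambda^\omega\subset\Lambda$ be the open substack of modules such that $\omega\geq0$ on all submodules. The restriction $\HA\to\HBM(\Lambda^\omega)$ is surjective, with kernel $\sum_{\omega(\beta)<0}\HA\cdot\HA_\beta$. The same holds for quotient modules, with $\HA_\beta\cdot\HA$.
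\end{lemma}

\begin{proof}
The two cases are symmetric, and we treat the first. Fix a class. The smooth stack of all representations of the double quiver in this class has finitely many Harder--Narasimhan (HN) strata $\Sigma_1,\Sigma_2,\ldots$ for the slope $-\omega/\dim$, all of them smooth \cite{Reineke}. Order them so that higher HN polygons come later, and so that the strata on which $\omega\geq0$ for all submodules come first. Each $O_k=\Sigma_1\cup\dots\cup\Sigma_k$ is then open, and $\Lambda^\omega$ is one of the $\Lambda\cap O_k$.

Let $M_1,\ldots,M_l$ denote the HN factors on $\Sigma_k$, by decreasing slope, and $\beta_1,\ldots,\beta_l$ their classes. Over $\Pi$ we have $\Ext^2(M_b,M_a)=\Hom(M_a,M_b)^\ast=0$ for $a<b$. Therefore $\Lambda\cap\Sigma_k\to\prod_a\Lambda^{\mathsf{ss}}_{\beta_a}$ is an iterated vector bundle stack, and pullback along it is an isomorphism.

Pushforward from $\Lambda\cap\Sigma_k$ to $\Lambda\cap O_k$, followed by the refined Gysin map of $\Sigma_k\subset O_k$, is multiplication by the Euler class of the normal bundle of $\Sigma_k$. The central $\mathbb G_m$ which scales $M_a$ with weight $a$ has no zero weight on this bundle. So $\HBM(\Lambda\cap\Sigma_k)$ consists of polynomials in the equivariant parameter of this $\mathbb G_m$, and the Euler class is a polynomial with leading coefficient in $\Q^\times$. The pushforward is thus injective, and we get exact sequences
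\[
0\longrightarrow\HBM(\Lambda\cap\Sigma_k)\longrightarrow\HBM(\Lambda\cap O_k)\longrightarrow\HBM(\Lambda\cap O_{k-1})\longrightarrow0\ .
\]
Hence $\HA$ surjects onto $\HBM(\Lambda^\omega)$, and also onto each $\HBM(\Lambda^{\mathsf{ss}}_\beta)$.

By Theorem~\ref{thm:quiver} the latter groups are even, for trivial $A$ as well. They are therefore free over $\mathsf H_A$ and satisfy the K\"unneth formula. Over $O_k$, the only filtrations of type $(\beta_1,\ldots,\beta_l)$ are the HN filtrations of the points of $\Sigma_k$. It follows that the first term of the sequence is the restriction of $\HA_{\beta_l}\cdots\HA_{\beta_1}$. The strata removed to form $\Lambda^\omega$ have $\omega(\beta_1)<0$, so induction on $k$ shows that the kernel lies in the stated sum. Conversely, that sum is supported outside $\Lambda^\omega$.
\end{proof}

\subsection{Two commuting actions}

To prove Theorem~\ref{thm:wall} we may take $\Psi=\mathsf{id}$. Write $S,e,f,T,N$ for $S_i,e_i,f_i,T_i,N_i$, and let $j$ always denote a vertex other than $i$. The heart $B'$ is the tilt of $B$ at $S$. Its simple objects are $S[-1]$ and the universal extensions $L_j=\Tw_i(S_j)$, and
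\[
K\coloneqq B\cap B'=\{M\in B\mid\Hom(S,M)=0\}=\{M\in B'\mid\Hom(M,S[-1])=0\}\ .
\]
This category contains $S_j$ and $L_j$. It is closed under subobjects in $B$ and under quotients in $B'$.

Put $\MM=\HBM(\bfK)$. Both $\HA_B$ and $\HA_{B'}$ surject onto $\MM$: in each class, apply Lemma~\ref{lem:AB} with $\omega$ equal to $-1$ on $S$ (respectively $S[-1]$) and large on the other simples. By the closure properties of $K$, the kernels are a left and a right ideal respectively. So two charts give a left action $\lambda$ and a right action $\rho$ of $\Y^-$ on $\MM$, with
\[
y\cdot1=\Phi(y)|_{\bfK}\quad\text{and}\quad1\cdot y=\Phi'(y)|_{\bfK}\ .
\]
We give the two charts the same sign at $i$, and put $\sfF=\lambda(f)$ and $\sfE=\rho(f)$. No object of $K$ has class $\pm\alpha_i$, so $x_{i,r}\cdot1=1\cdot x_{i,r}=0$.

\begin{lemma}\label{lem:sl2}
The commutator $[\sfE,\sfF]$ acts in class $d$ as the scalar $(\alpha_i,d)$.
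\end{lemma}

\begin{proof}
Let $M\in B$ have underlying spaces $V_i$ and $V_j$, and let $V^\circ$ be the sum of the $V_j$ over the edges at $i$. Then $\R\Hom(S,M)$ is the complex $V_i\xrightarrow{a}V^\circ\xrightarrow{b}V_i$, and $M$ lies in $K$ exactly when $a$ is injective. The relation at $i$ is $ba=0$. The other relations, and nilpotency, involve $a$ and $b$ only through $x=ab$.

Fix the $V_j$, put $\nu=\dim V^\circ$, and let $R$ be the vector space of representations of the arrows not meeting $i$. Consider
\[
T^\ast\Gr_k=\{(V,x)\in\Gr(k,V^\circ)\times\End(V^\circ)\mid\operatorname{im}x\subset V\subset\ker x\}\ .
\]
There is then a closed subset of $\End(V^\circ)\times R$, independent of $k$, whose preimage in $T^\ast\Gr_k\times R$, taken modulo $\prod_j\mathsf{GL}(V_j)$, is the part of $\bfK$ with $\dim V_i=k$.

The operator $\sfF$ is pull-push through the stack of non-split extensions of $S$ by $M$. This is the derived projectivisation of $\R\Hom(S,M)[1]=[V^\circ/V\to V]$, that is, the derived zero locus of $x\colon\mathcal O(-1)\to V$ on $\PP(V^\circ/V)$. It is pulled back from $T^\ast\Gr_k$. There the section is transverse and cuts out the Hecke correspondence
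\[
\mathfrak P_k=\{(V\subset V^+,x)\}\subset T^\ast\Gr_k\times T^\ast\Gr_{k+1}\ .
\]
Similarly $\sfE$ is defined by the non-zero maps $M\to S$. These form the projectivisation of the dual complex, which gives $\mathfrak P_{k-1}$. Up to the signs $\zeta$ and $\eta_i$, the operators $\sfF$ and $\sfE$ are therefore the convolutions $\sfF_0$ and $\sfE_0$ with the $[\mathfrak P_k]$ and their transposes.

Ginzburg's relation (\cite{Ginzburg}; see \cite[Theorem~9.4]{Nakajima} for the sign) states that
\begin{equation}\label{eq:ginzburg}
\sfE_0\sfF_0-\sfF_0\sfE_0=(-1)^{\nu-1}(\nu-2k)\,[\text{diagonal}]
\end{equation}
in the top homology of $T^\ast\Gr_k\times_{\End(V^\circ)}T^\ast\Gr_k$. Being an identity of cycles, it holds equivariantly, and so it holds on $\MM$. Finally $\nu-2k=(\alpha_i,d)$, and $\zeta$ multiplies each of the two composites by $\zeta(\alpha_i,\alpha_i)\zeta(\alpha_i,d)\zeta(d,\alpha_i)=(-1)^{\nu-1}$.
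\end{proof}

Thus $\MM$ is an $\mathfrak{sl}_2$-module in which $1$ is invariant. It is locally finite because $0\leq k\leq\nu$.

\begin{lemma}\label{lem:commute}
The operator $\rho(x_{j,r})$ commutes with $\lambda(\Y^-)$, and $\lambda(x_{j,r})$ commutes with $\rho(\Y^-)$.
\end{lemma}

\begin{proof}
Consider a triangle $M'\to M\to M''$ with $M\in K$ and $[M']=[L_j]$. If it is exact in $B'$, then $M'\simeq L_j$ and $M''\in K$, so it is exact in $B$. If it is exact in $B$, then $M'\in K$, so again $M'\simeq L_j$. The non-zero map $L_j\to M$ is injective in $B'$, where $L_j$ is simple, so the triangle is exact in $B'$.

The two Hall correspondences with subobject of class $[L_j]$ therefore coincide over $\bfK$. Choosing $l\in\Y^-$ of weight $[L_j]$ with $l\cdot1=1\cdot x_{j,r}$, we get $(y\cdot1)\cdot x_{j,r}=yl\cdot1$ for all $y\in\Y^-$. As $\MM=\Y^-\cdot1$, this proves the first claim. For the second, exchange $B$ with $B'$, subobjects with quotients, and $L_j$ with $S_j$.
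\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
We must choose the signs at the vertices $j$ so that
\begin{equation}\label{eq:goal}
T(y)\cdot1=1\cdot y\quad\text{for all }y\in N\ .
\end{equation}
The extra generators $c_r$ of type $A_1^{(1)}$ are left to the last step.

\textit{Reduction to generators.} Let $\mathfrak{sl}_2$ act on $\End(\MM)$ by commutators. By Lemmas~\ref{lem:sl2} and~\ref{lem:commute}, $\lambda(x_{j,r})$ is a highest weight vector of the same weight as $x_{j,r}$, so $\lambda|_N$ is $\mathfrak{sl}_2$-equivariant. Similarly $\rho(x_{j,r})$ is a lowest weight vector, so $\rho(N)$ is $\mathfrak{sl}_2$-stable. The commutant of $\rho(N)$ is then an $\mathfrak{sl}_2$-stable algebra. It contains the $\lambda(x_{j,r})$, and hence it contains $\lambda(N)$. If $y,y'\in N$ satisfy \eqref{eq:goal}, it follows that
\[
T(yy')\cdot1=T(y)\cdot(1\cdot y')=(T(y)\cdot1)\cdot y'=1\cdot yy'\ .
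\]
Moreover $T(f)=-e$ gives $T([f,y])\cdot1=-\sfE(T(y)\cdot1)$, while $1\cdot[f,y]=-\sfE(1\cdot y)$. So \eqref{eq:goal} is preserved by products and by $\ad f$, and we are reduced to $y=x_{j,r}$.

\textit{The generators $x_{j,r}$.} Put $\nu=-(\alpha_i,\alpha_j)\in\{0,1,2\}$. Then $T(x_{j,r})\cdot1=(-\sfF)^\nu(x_{j,r}\cdot1)/\nu!$. In each of the classes $[S_j]$ and $[L_j]$, the reduced stack of $\bfK$ is $B\mathsf{GL}(V_j)$. Between them $\sfF_0^\nu$ is the identity if $\nu\leq1$. If $\nu=2$ it is multiplication by $-2$, the self-intersection of $\PP^1$ in $T^\ast\PP^1$. Thus $T(x_{j,r})\cdot1=\pm z_j^r\cap[B\mathsf{GL}(V_j)]$, with a sign independent of $r$. The twist $\Tw_i$ does not change $V_j$, so $1\cdot x_{j,r}$ has the same form. We choose the free sign at $j$ to make them equal. This finishes the proof unless $\qv=A_1^{(1)}$.

\textit{The generators $c_r$.} The operator $\lambda(c_r)$ has $\mathfrak{sl}_2$-weight zero and commutes with $\sfF$. Only finitely many weights occur for each value of $\dim V_j$, so $\lambda(c_r)$ is invariant. Likewise $\rho(c_r)$ is invariant. The first step and its mirror image therefore still apply, except that we must check that
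\[
[\lambda(c_r),\rho(c_{r'})]=0\quad\text{and}\quad c_r\cdot1=1\cdot c_r\ .
\]
Let $D$ and $D'$ be multiplication by the first Chern classes of the tautological bundles at $i$ for $B$ and for $B'$. By the Whitney formula, $\ad D$ raises the index $a$ in $\lambda(x_{i,a})$. Similarly $\ad D'$ raises it in $\rho(x_{i,a})$ and kills $\rho(x_{j,r})$. The two bundles are $V_i$ and, up to a character of $A$, the quotient $V^\circ/V_i$. Hence $D+D'-2c_1(V_j)$ is a scalar in $\mathsf H_A$ depending linearly on the class.

By \eqref{eq:A1}, $[D,\rho(c_{r'})]$ is now a combination of $\rho(c_{r'})$, $\rho(c_{r'+1})$ and $\rho([f,x_{j,r'}])$. So
\[
[\lambda(x_{i,1}),\rho(c_{r'})]=[[D,\sfF],\rho(c_{r'})]=[[D,\rho(c_{r'})],\sfF]
\]
is a multiple of $\rho(x_{j,r'})$, and commutes with $\lambda(x_{j,r})$. As $\rho(c_{r'})$ commutes with $\sfF$ and with every $\lambda(x_{j,r})$, the first identity follows from the definition of $c_r$. That definition also gives, modulo $\sfE\MM+\sfF\MM$,
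\[
c_r\cdot1\equiv D\sfF(x_{j,r}\cdot1)\quad\text{and}\quad1\cdot c_r\equiv-D'\sfE(1\cdot x_{j,r})\equiv D\sfE(1\cdot x_{j,r})\ .
\]
These agree, by \eqref{eq:goal} for the element $y=[f,x_{j,r}]$, which satisfies $T(y)=-y$. So $c_r\cdot1-1\cdot c_r$ is an invariant vector in $\sfE\MM+\sfF\MM$, and must vanish.
\end{proof}

\section{COHAs by rotation}\label{sec:rotation}

Fix $(Z,\calP)\in\Stab$ and put $\omega=\operatorname{Im}Z$. We write out the case $H=\calP(0,1]$, and list the changes for $\calP[0,1)$ in Remark~\ref{rem:mirror}. The goal of this section is the following.

\begin{theorem}\label{thm:existence}
The objects of $H$ form an $A$-stable open substack $\bfH\subset\bfM$, for which $p$ is proper. The product \eqref{eq:product} makes $\HA^A_H$ a complete, $\N\times\Z I$-graded, associative topological algebra.
\end{theorem}

\subsection{A chain of simple tilts}\label{subsec:chain}

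Choose regular numbers $1>t_0>t_1>\cdots$ tending to $0$, such that $\omega_t(\delta)\neq0$ for $0<t\leq t_0$. By Corollary~\ref{cor:regular} we may apply an element of $\calG$ and assume that $\calP(t_0,t_0+1]=\nilp$. This only relabels the classes by an element of $\pm W$.

Define a word $i_1,i_2,\ldots$ in $I$ by the following rule, where $w_n=s_{i_1}\cdots s_{i_n}$ and initially $n=k=0$. If some vertex $i$ has $\omega_{t_{k+1}}(w_n\alpha_i)>0$, take it as $i_{n+1}$ and increase $n$. Otherwise increase $k$. Put
\[
B_n=\Tw_{i_1}\cdots\Tw_{i_n}(\nilp)\ ,\qquad H_n=H\cap B_n\ ,\qquad\gamma_n=w_n\alpha_{i_{n+1}}\ .
\]
If the word is finite, sequences indexed by $n$ are understood to become constant.

\begin{lemma}\label{lem:chain}
Every stage $k$ is finite. It leads from $\calP(t_k,t_k+1]$ to $\calP(t_{k+1},t_{k+1}+1]$ through hearts $B_n\subset\calP(t_{k+1},t_k+1]$. The categories $H_n$ increase, their union is $H$, and
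\begin{equation}\label{eq:Hn}
H_n=\{M\in B_n\mid\omega\geq0\text{ on all subobjects of }M\text{ in }B_n\}\ .
\end{equation}
\end{lemma}

\begin{proof}
Write $t=t_k$, $t'=t_{k+1}$ and $B^\dagger=\calP(t',t'+1]$. Suppose that $B_n\subset\calP(t',t+1]$. Then $B_n\subset\langle B^\dagger[1],B^\dagger\rangle$, so each simple object of $B_n$ lies in $B^\dagger$ or in $B^\dagger[1]$, according to the sign of $\omega_{t'}$ on its class $-w_n\alpha_i$. If all of them lie in $B^\dagger$, then $B_n=B^\dagger$ and the stage ends. Otherwise the rule selects a simple $S\in\calP(t'+1,t+1]$. The heart $B_{n+1}$ is generated by $S[-1]$ and by objects of $B_n$, so it too lies in $\calP(t',t+1]$.

Each such step lowers by one the number of roots in $w_n\Delta^-$ on which $\omega_{t'}$ is negative. This number is finite at the start of the stage, since $\omega_t(\delta)$ and $\omega_{t'}(\delta)$ have the same sign.

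As $S\in H[1]$, we have $\Hom(S,H_n)=0$, and so $H_n\subset B_n\cap B_{n+1}$. Thus the $H_n$ increase. They exhaust $H$ because every $\calP(t_k,1]$ is among them. Finally, $H_n$ is a torsion-free class in $B_n$ on which $\omega\geq0$. The torsion class lies in $\calP(1,2)$, where $\omega<0$ on non-zero objects. This gives \eqref{eq:Hn}.
\end{proof}

\subsection{Stabilisation of the Hall correspondence}

\begin{lemma}\label{lem:stable}
Fix $n$ and classes $d',d''$, and let $m$ be sufficiently large. For a triangle $M'\to M\to M''$ with $M\in H_n$, $[M']=d'$ and $[M'']=d''$, the following are equivalent: it is exact in $H$; it is exact in $B_m$; both $M'$ and $M''$ lie in $H_m$.
\end{lemma}

\begin{proof}
The third condition implies the other two. Choose $t=t_k$ with $H_n\subset\calP(t,1]$. The heart $\calP(t,t+1]$ is standard, so its objects of a given class have subquotients in only finitely many classes. In particular their HN factors have only finitely many phases. The same is true of $\calP(t-1,t]$.

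Suppose that the triangle is exact in $H$. Then $M''\in\calP(t,1]$. Let $M'_{>t}\subset M'$ be the step of the HN filtration with phases greater than $t$. Both $M'_{>t}$ and $M/M'_{>t}$ lie in $\calP(t,1]$, so $M'_{>t}$ is a subobject of $M$ in $\calP(t,t+1]$. Its class therefore lies in a finite set, and so does the class of $M'/M'_{>t}\in\calP(0,t]$. The phases of this quotient are thus bounded away from $0$, uniformly in the triangle. Hence $M',M''\in H_m$ for large $m$.

Next choose $0<\epsilon<t$ such that no object of $\calP(t,t+1]$ of class $d''$ has an HN phase in $(1,1+\epsilon]$. Take $m\geq n$ so large that $B_m\subset\calP(0,1+\epsilon]$, and suppose that the triangle is exact in $B_m$. Then $M'\in H_m$ by \eqref{eq:Hn}. The object $M''$ is an extension of $M'[1]$ by $M$, so its phases exceed $t$. It thus lies in $\calP(t,1+\epsilon]$, and hence in $H_m$ by the choice of $\epsilon$.
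\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By \eqref{eq:Hn}, $\bfH_n$ is an $A$-stable open substack of $\bfB_n$, and it is of finite type in each class. So $\bfH=\bigcup_n\bfH_n$ is open, and in each class
\[
\HA^A_H=\varprojlim\nolimits_n\HBM(\bfH_n)\ .
\]
This space is complete. By Lemma~\ref{lem:AB} each term is a quotient of $\HA_{B_n}\simeq\Y^-$, so all degrees lie in $\N\times\Z I$.

Fix $n$ and two classes. By Lemma~\ref{lem:stable} there is an $m_0$ such that, over $\bfH_n$, the Hall correspondences of $H$ and of all $B_m$ with $m\geq m_0$ are the same open substack of the stack of triangles. Moreover $q$ maps this substack to $\bfH_{m_0}\times\bfH_{m_0}$. Hence $p$ is proper, the product is continuous, and
\begin{equation}\label{eq:local}
(ab)|_{\bfH_n}=(a_mb_m)|_{\bfH_n}\qquad(m\geq m_0)
\end{equation}
for any $a_m,b_m\in\HA_{B_m}$ which agree with $a,b$ on $\bfH_{m_0}$. Now lift the restrictions of $a,b,c$ to $\bfH_m$ to elements $a_m,b_m,c_m$ of $\HA_{B_m}$. For large $m$, two applications of \eqref{eq:local} show that $(ab)c$ and $a(bc)$ both agree with $a_mb_mc_m$ on $\bfH_n$. The product is therefore associative, with the zero object as unit.
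\end{proof}

\section{Halves of the affine Yangian}\label{sec:limit}

We now translate the chain of \S\ref{subsec:chain} into algebra.

\subsection{The limit}

Put $T_{(n)}=T_{i_1}\cdots T_{i_n}$ and define
\[
\Y_n=T_{(n)}(\Y^-)\subset\Y\ ,\qquad R_n=\Y_n\Big/\sum_{\omega(\beta)<0}\Y_n\,\Y_{n,\beta}\ ,\qquad N_{(n)}=T_{(n)}(N_{i_{n+1}})\ ,
\]
where $\Y_{n,\beta}$ is the part of $\Y_n$ of weight $\beta$. Lemma~\ref{lem:N} gives
\begin{equation}\label{eq:span}
N_{(n)}\subset\Y_n\cap\Y_{n+1}\quad\text{and}\quad\Y_{n+1}=N_{(n)}+\Y_{n+1,\gamma_n}\Y_{n+1}\ .
\end{equation}

\begin{theorem}\label{thm:limit}
There is a unique linear map $\pi_n\colon R_{n+1}\to R_n$ which is induced by the identity on $N_{(n)}$ and kills $\Y_{n+1,\gamma_n}\Y_{n+1}$. With these transition maps there is an isomorphism of graded topological algebras
\[
\HA^A_H\simeq\varprojlim\nolimits_nR_n\ .
\]
The limit is taken weight by weight, and its product comes from $\Y$: the $n$-th component of $yy'$ is the image of $y_my'_m$, for $m\gg n$ and any lifts $y_m,y'_m\in\Y_m$ of the $m$-th components.
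\end{theorem}

\begin{proof}
Choose charts $\Phi_n$ for the $B_n$ one after another by Theorem~\ref{thm:wall}. Then $\Theta_n=\Phi_nT_{(n)}^{-1}\colon\Y_n\to\HA_{B_n}$ is an isomorphism of graded algebras. By \eqref{eq:Hn} and Lemma~\ref{lem:AB} it induces $R_n\simeq\HBM(\bfH_n)$.

Recall that $\bfH_n\subset\bfB_n\cap\bfB_{n+1}$. For $y\in N_{(n)}$, the classes $\Theta_{n+1}(y)$ and $\Theta_n(y)$ agree on this intersection by Theorem~\ref{thm:wall}. For $y\in\Y_{n+1,\gamma_n}\Y_{n+1}$, the class $\Theta_{n+1}(y)$ is supported on objects with quotient $S[-1]$, where $S$ is the simple at which $B_n$ is tilted. So it vanishes on the intersection. Restriction from $\bfH_{n+1}$ to $\bfH_n$ thus has the two properties required of $\pi_n$, and by \eqref{eq:span} they determine it. The formula for the product is \eqref{eq:local}.
\end{proof}

\begin{remark}
The projection $\mathsf{pr}\colon\Y=\Y^+\otimes\Y^0\otimes\Y^-\to\Y^-$ fixes $N_i$ and kills $\Y_{\alpha_i}\Y$. So if each $R_n$ is viewed as a quotient of $\Y^-$, then $\pi_n$ is induced by $\mathsf{pr}\circ T_{i_{n+1}}$. These are the truncated braid operators from which the limits of \cite{DPSSV,SSS} are built.
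\end{remark}

\subsection{The classical limit}

The \textit{phase} of a root $\beta$ is the argument of $Z(\beta)$ divided by $\pi$, taken modulo $2$. Let $\n$ be the sum of the root spaces with phase in $(0,1]$, which is a positive half. Let $\n_{\leq t}$ be the sum of those with phase in $(0,t]$. Define, weight by weight,
\[
\widehat\sfU(\n)=\varprojlim\nolimits_{t\to0}\sfU(\n)/\n_{\leq t}\sfU(\n)\ .
\]

\begin{theorem}\label{thm:classical}
For trivial $A$ there is an isomorphism of graded topological algebras $\HA^A_H\simeq\widehat\sfU(\n)$, where the product on the right extends that of $\sfU(\n)$ by continuity. Every positive half of $\gell$ is the algebra $\n$ of some point of $\Stab$.
\end{theorem}

\begin{proof}
Every element of $\pm W$ lifts to an automorphism of $\gell$, by means of the $T_i$ and the Chevalley involution. So the normalisation made in \S\ref{subsec:chain} is harmless.

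We have $\Y_n=\sfU(\m_n)$, where $\m_n$ is the positive half with roots $w_n\Delta^-$. Passing from $\m_n$ to $\m_{n+1}$ replaces the root $-\gamma_n$ by $\gamma_n$. By Lemma~\ref{lem:chain}, the $\gamma_n$ are the roots with phase in $(0,t_0]$, and the roots of $\m_n$ have phases in $(0,2)$. Put $\n_n=\n\cap\m_n$. We get two decompositions into subalgebras,
\[
\m_n=\n_n\oplus\m_n^{<0}\quad\text{and}\quad\n=\mathfrak r_n\oplus\n_n\ ,
\]
where $\m_n^{<0}$ collects the roots with $\omega<0$ and $\mathfrak r_n=\bigoplus_{m\geq n}\g_{\gamma_m}$.

Since $\omega\geq0$ on all weights of $\sfU(\n_n)$, the PBW theorem shows that the left ideal defining $R_n$ is $\sfU(\m_n)\m_n^{<0}$. It also gives
\[
R_n\simeq\sfU(\n_n)\simeq\sfU(\n)/\mathfrak r_n\sfU(\n)\quad\text{and}\quad\sfU(\n_{n+1})=\sfU(\n_n)\oplus\g_{\gamma_n}\sfU(\n_{n+1})\ .
\]
By Lemma~\ref{lem:N}, $\sfU(\n_n)\subset\sfU(\m_n\cap\m_{n+1})=N_{(n)}$. So $\pi_n$ is the natural projection between these quotients of $\sfU(\n)$. Every $\n_{\leq t_k}$ is among the $\mathfrak r_n$, and therefore $\varprojlim R_n=\widehat\sfU(\n)$. Two elements of $\sfU(\n)$ lie in $\sfU(\n_m)\subset\Y_m$ for large $m$, where they serve as their own lifts. The product of Theorem~\ref{thm:limit} thus extends that of the dense subspace $\sfU(\n)$.

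For $J\subset\If$, let $\omega_J$ be the linear form which is $1$ on $\alpha_j$ for $j\in J$, and $0$ on $\delta$ and on $\alpha_j$ for $j\in\If\smallsetminus J$. By Jakobsen and Kac \cite[Proposition~1.7]{JK}, the set of roots of any positive half is $\pm W$-conjugate to one of the sets
\[
\{\beta\in\Delta\mid\omega_J(\beta)>0\}\cup\{\beta\in\Delta^+\mid\omega_J(\beta)=0\}\ .
\]
This is the set of roots with phase in $(0,1]$ for $Z=-\hgt+\ii\,\omega_J$. All $\pm W$-conjugates of this $Z$ lie in $\hreg$, so they are central charges by Theorem~\ref{thm:bridgeland}.
\end{proof}

\begin{remark}\label{rem:mirror}
For $H=\calP[0,1)$, let the $t_k$ increase to $0$ from below. Reverse the order of phases, exchange subobjects with quotients and left with right, and replace $\Tw_i$ and $T_i$ by their inverses. Then $H_n\subset B_n$ is defined by $\omega\geq0$ on quotients, and $R_n=\Y_n/\sum_{\omega(\beta)<0}\Y_{n,\beta}\Y_n$. The algebra $\sfU(\n)$ is completed along the left ideals generated by the root spaces with phase in $[1-t,1)$. Theorem~\ref{thm:wall} and Lemma~\ref{lem:AB} were stated for both directions, and the proof of Lemma~\ref{lem:N} equally gives $\Y^-=N_i+\sum_r\Y^-x_{i,r}$. The arguments of \S\ref{sec:rotation} and \S\ref{sec:limit} therefore apply with these substitutions, and the proof of Theorem~\ref{thm:main} is complete.
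\end{remark}

\section{Kleinian orbifolds revisited}\label{sec:orbifolds}

The classification of hearts in \cite{SSS} was not needed above, but it follows quickly from \eqref{eq:Hn}.

Normalise the McKay correspondence so that $S_0=\mathcal O_C$ and $S_j=\mathcal O_{C_j}(-1)[1]$, where the $C_j$, for $j\in\If$, are the components of $C$. For $J\subset\If$, let $\pi_J$ contract the $C_j$ with $j\notin J$, and let $\mathsf P_J\subset\calD$ be the perverse heart of $\pi_J$ \cite{VdB}. Its objects are the complexes in degrees $-1,0$ such that $\pi_{J\ast}\mathcal H^{-1}=0$, $\R^1\pi_{J\ast}\mathcal H^0=0$, and $\mathcal H^0$ has no non-zero map to a sheaf killed by $\R\pi_{J\ast}$. This is the heart which corresponds to $\mathsf{Coh}_C(\mathcal X_J)$, for the Kleinian orbifold $\mathcal X_J$ of \cite{SSS}.

\begin{proposition}[{\cite{SSS}}]
The hearts $\calP(0,1]$ of the points of $\Stab$ are exactly the $\calG$-translates of the $\mathsf P_J$.
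\end{proposition}

\begin{proof}
Let $\omega$ be a real linear form with $\omega(\delta)=0$ and $\omega(\alpha_j)\geq0$ for $j\in\If$, and put $J=\{j\in\If\mid\omega(\alpha_j)>0\}$. There is a stability condition with charge $\hgt+\ii\,\omega$ and with $\calP(1/2,3/2]=\nilp$. We claim that its heart is $\mathsf P_J$.

On a sheaf, $\omega$ is a positive combination of the generic lengths along the $C_j$ with $j\in J$. Hence $\omega\geq0$ on $\mathsf P_J$. From the definition, $S_j\in\mathsf P_J[1]$ for $j\in J$, and the other simples lie in $\mathsf P_J$. So $\mathsf P_J$ induces a torsion pair in $\nilp$. A non-zero torsion object $M$ has a quotient $S_j$ with $j\in J$. Then $\mathcal H^0(M[-1])$ maps non-trivially to $\mathcal O_{C_j}(-1)$, and so $\omega(M)<0$. The torsion-free class is therefore given by the condition in \eqref{eq:Hn}. The same is true for $\calP(0,1]$, and the claim follows.

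Now let $(Z,\calP)$ be arbitrary, with $Z=\theta+\ii\,\omega$. If $\omega(\delta)\neq0$, the word of \S\ref{subsec:chain} is finite, and $\calP(0,1]$ is a translate of $\nilp=\mathsf P_\emptyset$. If $\omega(\delta)=0$, use $\calG$ to make $\theta(\delta)>0$ and $\omega$ as above. The roots in $\ker\omega$ form a union of affine root systems, whose reflections fix $\omega$. Using these, we may also make $\theta$ positive on $\Delta^+\cap\ker\omega$.

The segment from $Z$ to $\hgt+\ii\,\omega$ now lies in $\hreg$, and we lift it to $\Stab$. The heart is constant along the lift. Indeed, near any point the heart $\calP(t_0,t_0+1]$ is constant by the openness in Theorem~\ref{thm:bridgeland}, and together with $\omega$ it determines $\calP(0,1]$ by \eqref{eq:Hn}. By Theorem~\ref{thm:bridgeland} again, the endpoint is a $\calG$-translate of the stability condition in the claim.
\end{proof}

Applying Theorem~\ref{thm:main} with $Z=\hgt+\ii\,\omega_J$ thus gives the COHA of $\mathsf{Coh}_C(\mathcal X_J)$. Its positive half consists of the roots with $\omega_J>0$ and the negative roots with $\omega_J=0$. This is the algebra $\n^+_{\mathsf{ell},J}$ of \cite{SSS}.

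\end{document}
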